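\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\corank}{corank}
\numberwithin{equation}{section}

\begin{document}
\title[A sharp Murnaghan-Nakayama rule for Macdonald polynomials]{A sharp form of the multiparametric Murnaghan-Nakayama rule for Macdonald polynomials}
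\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiparametric Murnaghan-Nakayama rule of Jing and Liu expands $g_k((\ba-\bb)X;q,t)P_\mu$ in Macdonald polynomials $P_\la$. We determine which terms occur in it and how fast each of them disappears in the Schur limit. If $\bb$ is nonempty, then every $\la\supset\mu$ of the right weight occurs, and its coefficient vanishes at $q=t$ to order exactly the corank of the Jacobi-Trudi matrix of $s_{\la/\mu}(\ba-\bb)$. In the product $p_kP_\mu$ the order is exactly the rank of $\la/\mu$ minus one, and we compute the leading coefficient. The applications are: (i) a sharp divisibility property of the $(q,t)$-Green polynomials; (ii) the exact orders in the one-parameter rule for every complex value of the parameter; (iii) a cancellation-free formula for the leading coefficient on generalized border strips.
\end{abstract}

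\maketitle
\tableofcontents

\section{Introduction}
The Murnaghan-Nakayama rule \cite[I.7]{Mac} says that $s_\la$ occurs in $p_ks_\mu$ precisely when $\la/\mu$ is a border strip with $k$ boxes, and it gives the sign. In Ram's rule for the Hecke algebra \cite{Ram}, border strips are replaced by skew diagrams without a $2\times2$ block. Each of these rules identifies the nonzero terms by their shape.

Jing and Liu \cite[Corollary 3.2]{JL} placed both rules inside the identity
\begin{equation}\label{e:JL}
g_k((\ba-\bb)X;q,t)P_\mu(X;q,t)=\sum_{|\la/\mu|=k}Q_{\la/\mu}(\ba-\bb;q,t)P_\la(X;q,t),
\end{equation}
where $\ba=a_1+\dots+a_m$ and $\bb=b_1+\dots+b_n$ are alphabets of parameters. For $\ba-\bb=a-1$ they wrote the coefficient as an alternating sum over pairs of intermediate partitions, and the derivative at $a=1$ gives the expansion of $p_kP_\mu$. They later extended the identity to Hopf dual pairs \cite{JL2}. Other formulas come from the shuffle algebra. Negu\c{t} \cite{Ne} expresses the coefficients of $p_kP_\mu$ as sums over standard tableaux, and Garbali and Gunna \cite{GG} express skew Macdonald functions at a difference of alphabets as lattice partition functions.

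All these formulas involve cancellation, and they do not show which coefficients are zero. At $q=t$ most coefficients must vanish, but the formulas do not show to what order. We answer both questions for all skew diagrams and all $m,n$. The case $n=0$ is classical, since the coefficient is then a sum over tableaux with entries at most $m$. Write $\ord$ for the order of vanishing at $q=t$. For $n\geq1$ and $\mu\subset\la$ we prove (Theorem \ref{t:multi})
\begin{equation}\label{e:intro1}
\ord Q_{\la/\mu}(\ba-\bb;q,t)=\corank\big(h_{\la_i-\mu_j-i+j}(\ba-\bb)\big)_{i,j}.
\end{equation}
The value of the coefficient at $q=t$ is the determinant of this matrix. Thus the same matrix also governs the coefficient when its determinant is zero. For power sums and $k=|\la/\mu|\geq1$ we prove (Theorem \ref{t:power})
\begin{equation}\label{e:intro2}
\ord\big(\text{coefficient of $P_\la$ in $p_kP_\mu$}\big)=r(\la/\mu)-1,
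\end{equation}
with an explicit leading coefficient. Here $r(\la/\mu)$ is the rank, that is, the least number of border strips into which $\la/\mu$ can be cut. The classical rule describes the terms of order zero. Since the orders in \eqref{e:intro1} and \eqref{e:intro2} are finite, no coefficient with $\mu\subset\la$ vanishes identically. For $\mu=\emptyset$, \eqref{e:intro2} can be read off from Macdonald's specialization formula \cite[VI (6.17)]{Mac}. For general skew diagrams we have not found either statement, or even the nonvanishing, in the literature.

The closest earlier result concerns Schur functions. Stanley \cite{St} asked whether the polynomial $s_{\la/\mu}(1^x)$ vanishes at $x=0$ to order exactly $r(\la/\mu)$, and Chen and Yang \cite{CY} proved that it does. We use Stanley's description of the rank by matchings. Our other tools are a product formula of Rains and Warnaar (see \cite{W}) and an involution modelled on the tail switching of Gessel and Viennot \cite{GV}. Throughout, $t$ is an indeterminate. We do not settle the analogous question for Jack polynomials; see Remark \ref{r:jack}.

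Section 2 fixes notation and proves the product formula in the form we need. In Section 3 we expand it at $q=t$, obtain a polynomial $L_{\la/\mu}(\theta)$, and find the lowest term of this polynomial in $t$. Section 4 contains the two main theorems and the application to $(q,t)$-Green polynomials. Special cases are worked out in Section 5.

\section{Skew diagrams and Macdonald polynomials}
Notation not explained here is that of \cite{Mac}.

\subsection{Rank and matchings}
Fix an integer $N$ bounding the lengths of the partitions involved, and put $\cM(\nu)=\{\nu_i-i:1\leq i\leq N\}$. Let $d_\nu(c)$ be the number of boxes $(i,j)\in\nu$ with $j-i=c$. Inclusion, intersection and union of partitions correspond to inequality, minimum and maximum of these functions. For two partitions $\la,\mu$ set
\[
\cA=\cM(\la)\setminus\cM(\mu),\qquad \cB=\cM(\mu)\setminus\cM(\la),\qquad d=d_{\la/\mu}=d_\la-d_\mu .
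\]
Then
\begin{equation}\label{e:d}
d(c)=\#\{\be\in\cB:\be<c\}-\#\{\al\in\cA:\al<c\},
\end{equation}
and hence
\begin{equation}\label{e:rank}
r(\la/\mu):=|\cA|=|\cB|=\frac12\sum_c|d(c+1)-d(c)|.
\end{equation}
For $\mu\subset\la$ this number is the \emph{rank} of $\la/\mu$ \cite{St}. It is subadditive along chains of partitions.

A \emph{matching} is a bijection $\pi:\cA\to\cB$. It is \emph{admissible} if $\pi(\al)<\al$ for all $\al$. An admissible matching exists if and only if $d\geq0$, that is, $\mu\subset\la$. Assume this from now on. Choosing the images in increasing order of $\al$ shows that there are $\prod_{\al\in\cA}d(\al)$ admissible matchings.

Extend a matching $\pi$ by the identity to a bijection $\cM(\la)\to\cM(\mu)$, and let $\sgn(\pi)$ be its sign when both sets are listed in decreasing order. Put
\[
\wt(\pi)=\sgn(\pi)\prod_{\al\in\cA}\frac1{1-t^{\al-\pi(\al)}}.
\]
Reading the elements of $\cB$ as left parentheses and those of $\cA$ as right parentheses gives an admissible matching $\pi_0$. We write $\sigma(\la/\mu)=\sgn(\pi_0)$. For a border strip with $l$ rows this is $(-1)^{l-1}$.

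A \emph{gap} is an integer $c$ with $d(c)=0$ which lies between two integers where $d$ is positive. Let $\gamma(\la/\mu)$ be the number of gaps, and let
\[
D(\la/\mu)=\sum_c\binom{d(c)}2 .
\]

\subsection{Macdonald polynomials in $\la$-ring notation}
An alphabet $Y$ is specified by the values $p_k(Y)$. For instance, $p_k(\ba-\bb)=\sum a_i^k-\sum b_j^k$, also when the $a_i,b_j$ are given numerical values. We usually omit $q,t$ from the notation. Set
\[
\mathbf g(YX)=\sum_{k\geq0}g_k(YX)=\exp\Big(\sum_{k\geq1}\frac1k\,\frac{1-t^k}{1-q^k}\,p_k(Y)p_k(X)\Big).
\]
The rule \eqref{e:JL} holds for every alphabet, in the form $\mathbf g(YX)P_\mu=\sum_{\la\supset\mu}Q_{\la/\mu}(Y)P_\la$. In particular
\begin{equation}\label{e:sum}
Q_{\la/\mu}(Y+Z)=\sum_{\mu\subset\eta\subset\la}Q_{\la/\eta}(Y)Q_{\eta/\mu}(Z).
\end{equation}
Let $\chi^\rho_{\la/\mu}$ be the coefficient of $P_\la$ in $p_\rho P_\mu$. It is zero unless $\mu\subset\la$ and $|\rho|=|\la/\mu|$. When $\rho$ has one part we write $\chi_{\la/\mu}$.

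Put $\tau=q/t$ and $\ep=1-\tau$. The symbol $O(\ep^s)$ stands for a rational function with $\ord\geq s$. The symmetric functions $P_\la$ and $Q_{\la/\mu}$ are regular at $q=t$, with values $s_\la$ and $s_{\la/\mu}$.

\subsection{A product formula}
Let
\[
sk_{\la/\mu}=Q_{\la/\mu}\Big(\frac{1-\tau}{1-t}\Big).
\]
That this specialization factors is due to Rains and Warnaar; see \cite{W}. The product printed in \cite[\S3.1]{JL} needs a correction: for $(1,1)/(1)$ it has denominator $1-q$ in place of $1-qt$. We therefore include a proof.

We use $t^\delta=(t^{N-1},\dots,t,1)$ and $(x;q)_{-s}=1/(xq^{-s};q)_s$, and we put
\begin{align*}
K(\la,\mu)&=\prod_{i,j=1}^N\frac{(qt^{j-i-1};q)_{\la_i-\mu_j}}{(qt^{j-i};q)_{\la_i-\mu_j}},\\
w_\la&=t^{2n(\la)}\prod_{1\leq i<j\leq N}\frac{(t^{j-i+1};q)_{\la_i-\la_j}(qt^{j-i};q)_{\la_i-\la_j}}{(t^{j-i};q)_{\la_i-\la_j}(qt^{j-i-1};q)_{\la_i-\la_j}}.
\end{align*}

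\begin{lem}\label{t:product}
For $\mu\subset\la$ we have
\[
sk_{\la/\mu}=t^{(1-N)|\mu|}\,\frac{P_\mu(t^\delta)}{P_\la(t^\delta)}\,w_\la K(\la,\mu).
\]
\end{lem}

\begin{proof}
Work in $N$ variables, with $\tilde P_\nu=P_\nu/P_\nu(t^\delta)$ and $\Gamma=\prod_i(\tau x_i;q)_\infty/(x_i;q)_\infty$. Write $\Gamma\tilde P_\mu=\sum_\la S_{\la\mu}\tilde P_\la$. We must show that $S_{\la\mu}=t^{(1-N)|\mu|}w_\la K(\la,\mu)$. Put $\xi_i=q^{\la_i}t^{N-i}$, $\zeta_j=q^{\mu_j}t^{N-j}$ and
\[
A_i(x)=\prod_{l\neq i}\frac{tx_i-x_l}{x_i-x_l},\qquad \bar A_i(x)=\prod_{l\neq i}\frac{x_i-tx_l}{x_i-x_l},\qquad \cD_s=\sum_ix_i^sA_i(x)T_i,
\]
where $T_i$ replaces $x_i$ by $qx_i$. Let $\square_i$ denote a box in row $i$. By \cite[VI.4, VI.6]{Mac},
\[
\cD_0\tilde P_\mu=\Big(\sum_j\zeta_j\Big)\tilde P_\mu,\qquad e_1\tilde P_\mu=\sum_jA_j(\zeta)\tilde P_{\mu+\square_j}.
\]
Since $[\cD_0,e_1]=(q-1)\cD_1$, we get $\cD_1\tilde P_\mu=\sum_j\zeta_jA_j(\zeta)\tilde P_{\mu+\square_j}$. Since $T_i$ multiplies $\Gamma$ by $(1-x_i)/(1-\tau x_i)$, we have $(\cD_0-\tau\cD_1)\Gamma=\Gamma(\cD_0-\cD_1)$ as operators. Hence
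\begin{equation}\label{e:rec}
\Big(\sum\xi_i-\sum\zeta_j\Big)S_{\la\mu}=t^{-1}\sum_i\xi_iA_i(T_i^{-1}\xi)S_{\la-\square_i,\mu}-\sum_j\zeta_jA_j(\zeta)S_{\la,\mu+\square_j},
\end{equation}
where only partitions occur as indices. This recurrence determines $S$, given that $S_{\mu\mu}=1$ and that $S_{\la\mu}=0$ unless $\mu\subset\la$.

The claimed expression equals $1$ for $\la=\mu$. To see this, pair the factors $(i,j)$ and $(j,i)$ of $K(\mu,\mu)$ and use $\sum_{i<j}(\mu_i-\mu_j)=(N-1)|\mu|-2n(\mu)$.

To check \eqref{e:rec}, let $K_u$ be $K$ with the first argument of every shifted factorial multiplied by an indeterminate $u$. Then
\[
\frac{K_u(\la-\square_i,\mu)}{K_u(\la,\mu)}=t^N\prod_j\frac{\zeta_j-u\xi_i}{t\zeta_j-u\xi_i},\qquad
\frac{K_u(\la,\mu+\square_j)}{K_u(\la,\mu)}=t^N\prod_i\frac{\zeta_j-u\xi_i}{t\zeta_j-u\xi_i}.
\]
The finite residues of $\prod_i\frac{y-tu\xi_i}{y-u\xi_i}\prod_j\frac{y-\zeta_j}{y-t\zeta_j}$, as a function of $y$, add up to $(1-t)(u\sum\xi_i-\sum\zeta_j)$. This says that
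\begin{multline}\label{e:res}
\Big(u\sum\xi_i-\sum\zeta_j\Big)K_u(\la,\mu)=ut^{-N}\sum_i\xi_i\bar A_i(\xi)K_u(\la-\square_i,\mu)\\
-t^{1-N}\sum_j\zeta_jA_j(\zeta)K_u(\la,\mu+\square_j).
\end{multline}
The coefficient of a term is zero if one of its arguments is not weakly decreasing. For weakly decreasing integer sequences $\la,\mu$, the order of $K_u(\la,\mu)$ at $u=1$ is
\[
\#\{i:\la_i<\mu_i\}-\#\{i<N:\la_i<\mu_{i+1}\}.
\]
The second set lies in the first and omits its largest element. So the order is zero if $\mu\subset\la$ and positive otherwise, and we may put $u=1$ in \eqref{e:res}. Comparing the factors indexed by each $l\neq i$ gives
\[
w_\la\bar A_i(\xi)=t^{N-1}w_{\la-\square_i}A_i(T_i^{-1}\xi)
\]
whenever $\la-\square_i$ is a partition. Therefore \eqref{e:res}, multiplied by $t^{(1-N)|\mu|}w_\la$, is the recurrence \eqref{e:rec} for the claimed expression.
\end{proof}

\section{Expansion at $q=t$}
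In this section $\mu\subset\la$ and $r=r(\la/\mu)$. For two matchings $M,\pi$, let $\cyc(M,\pi)$ be the number of cycles of $M^{-1}\pi$. Define
\begin{equation}\label{e:L}
L_{\la/\mu}(\theta)=\sum_{M\text{ admissible}}\ \sum_{\pi}\theta^{\cyc(M,\pi)}\wt(\pi)\in\mathbb Q(t)[\theta],
\end{equation}
where $\pi$ runs over all matchings. In particular $L_{\mu/\mu}=1$.

\subsection{The leading coefficient}

\begin{lem}\label{t:sk}
We have $sk_{\la/\mu}=\ep^rL_{\la/\mu}(1)+O(\ep^{r+1})$.
\end{lem}

\begin{proof}
Write $\al_i=\la_i-i$ and $\be_j=\mu_j-j$. Put $[s]=1-t^s$ for $s\neq0$, and $[0]=\ep$. With $e=i-j$, the $(i,j)$ factor of $K(\la,\mu)$ is
\[
\prod_{s=1}^{\la_i-\mu_j}\frac{1-\tau^st^{s-e-1}}{1-\tau^st^{s-e}},
\]
where $\prod_{s=1}^{l}$ means the inverse of $\prod_{s=l+1}^0$ for $l<0$. A negative upper limit can occur only when $e>0$. The product telescopes at $\tau=1$, apart from the numerator with $s=e+1$ and the denominator with $s=e$. If present, these have the form $1-\tau^s=s\ep+O(\ep^2)$. So the $(i,j)$ factor equals
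\[
\rho_{ij}\,\frac{[j-i]}{[\al_i-\be_j]}\,(1+O(\ep)),\qquad
\rho_{ij}=\begin{cases}(e+1)/e&\text{if $e>0$ and $\al_i>\be_j$},\\ 1/e&\text{if $e>0$ and $\al_i=\be_j$},\\ 1&\text{otherwise}.\end{cases}
\]
For fixed $i$ the product $\prod_j\rho_{ij}$ telescopes again. It is $1$ if $\al_i\in\cM(\mu)$. If $\al_i\in\cA$, it is $\#\{j\leq i:\be_j<\al_i\}=d(\al_i)$.

At $q=t$ we have $w_\la=s_\la(t^\delta)^2$. So the factor in front of $K$ in Lemma \ref{t:product} takes the value
\[
t^{(1-N)|\mu|}s_\la(t^\delta)s_\mu(t^\delta)=\frac{\prod_{i<j}(t^{\al_i}-t^{\al_j})(t^{-\be_i}-t^{-\be_j})}{\prod_{i\neq j}[j-i]}.
\]
Cauchy's determinant formula now yields
\[
sk_{\la/\mu}=(1+O(\ep))\prod_{\al\in\cA}d(\al)\cdot\det_{1\leq i,j\leq N}\Big(\frac{\ep}{1-\tau t^{\al_i-\be_j}}\Big).
\]
The $N-r$ entries with $\al_i=\be_j$ equal $1$, and all other entries are $O(\ep)$. Hence the determinant is $\ep^r\sum_\pi\wt(\pi)+O(\ep^{r+1})$. Finally, $\prod d(\al)$ is the number of admissible matchings.
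\end{proof}

\begin{prop}\label{t:lead}
For every positive integer $n$, let $Y_n$ be the sum of $n$ copies of the alphabet $(1-\tau)/(1-t)$. Then
\[
Q_{\la/\mu}(Y_n)=\ep^rL_{\la/\mu}(n)+O(\ep^{r+1}).
\]
\end{prop}

\begin{proof}
By \eqref{e:sum}, the left side is the sum of $\prod_s sk_{\nu^s/\nu^{s-1}}$ over all chains $\mu=\nu^0\subset\dots\subset\nu^n=\la$. Let $\cA_s,\cB_s$ be the sets attached to $\nu^s/\nu^{s-1}$. We have $\sum_s|\cA_s|\geq r$, with equality exactly when no integer enters or leaves the sets $\cM(\nu^s)$ more than once along the chain. In that case $\cA=\bigsqcup\cA_s$ and $\cB=\bigsqcup\cB_s$. Conversely, such a pair of decompositions comes from a chain if and only if each pair $(\cA_s,\cB_s)$ has an admissible matching.

By Lemma \ref{t:sk}, the coefficient of $\ep^r$ is therefore the sum of $\prod_s\wt(\pi_s)$ over all decompositions, all admissible $M_s:\cA_s\to\cB_s$ and all matchings $\pi_s:\cA_s\to\cB_s$. These data amount to a pair $(M,\pi)$ as in \eqref{e:L} together with a colouring of the cycles of $M^{-1}\pi$ by $1,\dots,n$. The extension of $\pi$ to $\cM(\la)$ is the composite of the extensions of the $\pi_s$. Thus $\prod_s\wt(\pi_s)=\wt(\pi)$.
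\end{proof}

\subsection{The lowest term in $t$}
The sum \eqref{e:L} has terms of both signs. The next proposition shows that it does not cancel completely. The product in (i) arises as in the factorization of cycle-counting rook polynomials (cf.\ \cite{GH}).

\begin{prop}\label{t:low}
Expand $L_{\la/\mu}(\theta)$ as a power series in $t$, and write $\sigma,D,\gamma$ for the statistics of $\la/\mu$.

(i) The lowest term of $L_{\la/\mu}(\theta)$ is
\[
\sigma\,t^{D}\prod_{\al\in\cA}(\theta+d(\al)-1).
\]

(ii) If $\la\neq\mu$, the lowest term of $L'_{\la/\mu}(0)$ is
\[
\sigma\,t^{D+\gamma}\prod_{\al\in\cA,\ d(\al)\geq2}(d(\al)-1).
\]
\end{prop}

\begin{proof}
\emph{Step 1: configurations.} Represent $(M,\pi)$ by the directed graph on $\cA\cup\cB$ with $M$-edges $M(\al)\to\al$ and $\pi$-edges $\al\to\pi(\al)$. It is a disjoint union of $\cyc(M,\pi)$ cycles. Call a $\pi$-edge \emph{descending} if $\pi(\al)<\al$, and \emph{ascending} otherwise. For $s>0$ we have
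\[
\frac1{1-t^s}=\sum_{e\geq0}t^{es},\qquad \frac1{1-t^{-s}}=-\sum_{e\geq1}t^{es}.
\]
Accordingly, a \emph{configuration} is a pair $(M,\pi)$ with a label $e\geq0$ on each descending edge and a label $e\geq1$ on each ascending edge.

An edge \emph{crosses} the integer $c$ if one endpoint is $<c$ and the other is $\geq c$. Let $E(c)$ be the sum of the labels of the $\pi$-edges crossing $c$. Then $L_{\la/\mu}(\theta)$ is the sum over all configurations of the weights
\[
\sgn(\pi)\,(-1)^{\#\{\text{ascending edges}\}}\,\theta^{\cyc(M,\pi)}\,t^{\sum_cE(c)}.
\]
Let $s(c)$ be the number of ascending edges crossing $c$. By \eqref{e:d}, $c$ is crossed by $d(c)$ of the $M$-edges and by $d(c)+s(c)$ descending edges.

\emph{Step 2: an involution.} The graph induced on the vertices $<c$ consists of cycles and paths, where a path may be a single vertex. Each path is entered by a descending edge, and we give the path the label of that edge. Call the path \emph{active} if it is left by an $M$-edge. There are exactly $d(c)$ active paths. Call $c$ \emph{bad} if two active paths have the same label.

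Suppose that a configuration has a bad integer, and let $c$ be the smallest one. Among the pairs of active paths with equal labels, take the one whose pair of initial vertices is lexicographically first. These two paths sit in the graph as
\[
\al_1\to(\be_1\to\cdots\to\be_1')\to\al_1',\qquad \al_2\to(\be_2\to\cdots\to\be_2')\to\al_2',
\]
where $\al_1,\al_2,\al_1',\al_2'\geq c$. Exchange the two bracketed paths. In other words, put $\pi(\al_1)=\be_2$, $\pi(\al_2)=\be_1$, $M(\al_1')=\be_2'$ and $M(\al_2')=\be_1'$, and keep the common label on the two new $\pi$-edges.

The new $M$ is admissible, and the two new $\pi$-edges are descending. The number of cycles and all $E(c')$ are unchanged, while $\sgn(\pi)$ is reversed. Each altered edge keeps its smaller endpoint, its kind and its label, and its larger endpoint stays $\geq c$. Hence the paths at each $c'\leq c$, their labels and their activity are unchanged, and so are the choices of $c$ and of the pair. This is a sign-reversing involution which preserves the number of cycles.

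We may therefore restrict to configurations without a bad integer. In these, the active paths at $c$ have distinct nonnegative labels, so
\begin{equation}\label{e:energy}
E(c)\geq\binom{d(c)}2+s(c)\qquad\text{for all }c.
\end{equation}

\emph{Step 3: proof of (i).} By \eqref{e:energy}, $\sum E(c)\geq D$. Equality holds exactly when there is no ascending edge and, for every $c$, the $\pi$-edges crossing $c$ have labels $0,1,\dots,d(c)-1$. Then the edge at $\be\in\cB$ has label $d(\be)$, and the edge at $\al\in\cA$ has label $d(\al)-1$. This forces $\pi=\pi_0$ and determines the labels. With this labelled $\pi_0$, no choice of $M$ has a bad integer.

Choose the values $M(\al)$ in increasing order of $\al$. At the step $\al$ the possible values are the terminal vertices of the $d(\al)$ paths on the vertices $<\al$. Exactly one of these paths starts at $\pi_0(\al)$, so exactly one choice closes a cycle. Hence
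\begin{equation}\label{e:rook}
\sum_M\theta^{\cyc(M,\pi_0)}=\prod_{\al\in\cA}(\theta+d(\al)-1),
\end{equation}
which proves (i).

\emph{Step 4: proof of (ii).} Now only configurations with one cycle count. No $M$-edge crosses a gap $c$, and there are vertices on both sides of it, so $s(c)\geq1$. By \eqref{e:energy}, $\sum E(c)\geq D+\gamma$. Equality requires the following.
\begin{itemize}
\item Each gap is crossed by one ascending edge, of label $1$, and one descending edge, of label $0$.
\item Each other integer $c$ is crossed by no ascending edge, and its descending edges have labels $0,\dots,d(c)-1$.
\end{itemize}
Let $I_1<\dots<I_p$ be the maximal intervals on which $d>0$, and write $I_i=(\be^{(i)},\al^{(i)}]$. An ascending edge crosses only gaps, so the ascending edges are exactly $\al^{(i)}\to\be^{(i+1)}$ for $1\leq i<p$.

Delete their endpoints from $\cA$ and $\cB$. The function \eqref{e:d} of the reduced sets equals $1$ on the gaps and equals $d$ elsewhere. By Step 3, the rest of $\pi$ is the parenthesis matching of the reduced sets, with determined labels. So $\pi$ is unique, and no choice of $M$ has a bad integer. This $\pi$ differs from $\pi_0$ by a $p$-cycle on the edges $\al^{(i)}\to\be^{(i)}$, and it has $p-1$ ascending edges. Its total sign is therefore $\sigma$.

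Finally, merge each ascending edge with the $M$-edges before and after it. This is a bijection from the admissible matchings of $(\cA,\cB)$ to those of the reduced sets, because exactly one edge of the latter crosses each gap. It preserves the number of cycles. Apply \eqref{e:rook} to the reduced sets. Their only element $\al$ with $d(\al)=1$ is $\al^{(p)}$, so the coefficient of $\theta$ is the product in (ii).
\end{proof}

\section{The sharp Murnaghan-Nakayama rule}

\subsection{Power sums}

\begin{thm}\label{t:power}
Let $\mu\subset\la$, $k=|\la/\mu|\geq1$ and $r=r(\la/\mu)$. The coefficient of $P_\la$ in $p_kP_\mu$ is
\begin{equation}\label{e:power}
\chi_{\la/\mu}=\Big(1-\frac qt\Big)^{r-1}(1-t^k)\sum_{(M,\pi)}\sgn(\pi)\prod_{\al\in\cA}\frac1{1-t^{\al-\pi(\al)}}+O(\ep^r),
\end{equation}
summed over all admissible matchings $M$ and all matchings $\pi$ such that $M^{-1}\pi$ is an $r$-cycle. The sum is nonzero, and its lowest term in $t$ is given by Proposition \ref{t:low}(ii). Consequently $\chi_{\la/\mu}\neq0$ and $\ord\chi_{\la/\mu}=r-1$.
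\end{thm}

\begin{proof}
Expanding $\mathbf g(Y_nX)$ in power sums gives
\begin{equation}\label{e:poly}
Q_{\la/\mu}(Y_n)=\sum_{\rho\vdash k}\frac{n^{l(\rho)}}{z_\rho}\,\chi^\rho_{\la/\mu}\prod_{i=1}^{l(\rho)}\frac{1-\tau^{\rho_i}}{1-q^{\rho_i}}.
\end{equation}
This is a polynomial in $n$. By interpolation at finitely many positive integers, Proposition \ref{t:lead} holds separately for the coefficient of each power of $n$. The coefficient of $n$ gives
\[
\frac{1-\tau^k}{k(1-q^k)}\,\chi_{\la/\mu}=\ep^rL'_{\la/\mu}(0)+O(\ep^{r+1}).
\]
Since $1-\tau^k=k\ep+O(\ep^2)$, this is \eqref{e:power}. The remaining assertions follow from Proposition \ref{t:low}(ii).
\end{proof}

For $r=1$ the sum has one term, and \eqref{e:power} reads $\chi_{\la/\mu}=\sigma(\la/\mu)+O(\ep)$. Together with the vanishing for $r\geq2$, this is the classical rule.

\begin{exmp}
For $(2,1)/(1)$ we have $\cA=\{-1,1\}$ and $\cB=\{-2,0\}$. The only term has $\pi(1)=-2$ and $\pi(-1)=0$, and it gives the leading term $\ep\,t(1+t)/(1-t^3)$. This agrees with the exact value $(t-q)(1+q)/(1-q^2t)$.
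\end{exmp}

\subsection{The multiparametric rule}
Fix $m\geq0$ and $n\geq1$, and let $a_1,\dots,a_m,b_1,\dots,b_n$ be independent indeterminates. For $\mu\subset\la$ define
\[
r_{m|n}(\la/\mu)=\corank\big(h_{\la_i-\mu_j-i+j}(\ba-\bb)\big)_{1\leq i,j\leq N}.
\]
Let $\la^-$ be $\la$ with its first $m$ rows and first $n$ columns removed, so that $\la^-_i=\max(\la_{i+m}-n,0)$. We have
\[
s_{\la/\eta}(\ba-\bb)=\sum_\nu(-1)^{|\nu/\eta|}s_{\la/\nu}(\ba)s_{\nu'/\eta'}(\bb).
\]
A term is nonzero exactly when the columns of $\la/\nu$ have length at most $m$ and the rows of $\nu/\eta$ have length at most $n$. At $a_i=-1$, $b_j=1$ all nonzero terms have the same sign. Hence
\begin{equation}\label{e:hook}
s_{\la/\eta}(\ba-\bb)\neq0\iff\la^-\subset\eta\subset\la,
\end{equation}
and this stays true after the specialization $a_i=-1$, $b_j=1$.

\begin{lem}\label{t:corank}
We have
\begin{equation}\label{e:min}
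r_{m|n}(\la/\mu)=\min\{r(\eta/\mu):\ \mu\cup\la^-\subset\eta\subset\la\}.
\end{equation}
Among the partitions attaining the minimum, there is one, $\eta^*$, which is contained in all the others.
\end{lem}

\begin{proof}
Consider the matrix $(h_{\la_i-i-y}(\ba-\bb))$ with rows $1\leq i\leq N$ and columns $y\geq-N$. Its minor on the columns $\cM(\eta)$ is $\pm s_{\la/\eta}(\ba-\bb)$. By \eqref{e:hook}, the bases among its columns are the sets $\cM(\eta)$ with $\la^-\subset\eta\subset\la$. The rank of a set of columns is the largest size of its intersection with a basis. Thus $r_{m|n}(\la/\mu)$ is the minimum of $|\cM(\eta)\setminus\cM(\mu)|$ over these $\eta$. Replacing $\eta$ by $\eta\cup\mu$ replaces $d_\eta-d_\mu$ by its positive part, which does not increase \eqref{e:rank}. This proves \eqref{e:min}.

For real numbers $x,x',y,y'$ we have
\[
|\min(x,x')-\min(y,y')|+|\max(x,x')-\max(y,y')|\leq|x-y|+|x'-y'|.
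\]
By \eqref{e:rank} it follows that $r((\eta\cap\nu)/\mu)+r((\eta\cup\nu)/\mu)\leq r(\eta/\mu)+r(\nu/\mu)$. So the minimizers are closed under intersection.
\end{proof}

\begin{thm}\label{t:multi}
Let $m\geq0$, $n\geq1$ and $\mu\subset\la$. The coefficient $Q_{\la/\mu}(\ba-\bb)$ in \eqref{e:JL} is nonzero, and
\[
\ord Q_{\la/\mu}(\ba-\bb)=r_{m|n}(\la/\mu).
\]
The order is the same at $b_1=\dots=b_n=1$ and at any complex $a_1,\dots,a_m$ for which $s_{\la/\eta^*}(\ba-\bb)\neq0$. At such a point the leading coefficient in $\ep$ is
\begin{equation}\label{e:multi}
\sum_\eta s_{\la/\eta}(\ba-\bb)\,t^{|\eta/\mu|}L_{\eta/\mu}(n),
\end{equation}
summed over all $\eta$ attaining the minimum in \eqref{e:min}.
\end{thm}

\begin{proof}
We split the alphabet in the way that underlies the formula for $Q_{\la/\mu}(-1)$ in \cite{W}:
\[
\ba-\bb=Z+t\,\frac{1-\tau}{1-t}\,\bb,\qquad Z=\ba+\frac{q-1}{1-t}\,\bb.
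\]
Then $\mathbf g(ZX)=\prod_i\mathbf g(a_iX)\prod_j\sum_k(-b_j)^ke_k(X)$. By the Pieri rules \cite[VI (6.24)]{Mac}, $Q_{\la/\eta}(Z)$ vanishes unless $\la$ arises from $\eta$ by adding $m$ horizontal and $n$ vertical strips. This forces $\eta\supset\la^-$. So \eqref{e:sum} gives
\begin{equation}\label{e:split}
Q_{\la/\mu}(\ba-\bb)=\sum_{\mu\cup\la^-\subset\eta\subset\la}Q_{\la/\eta}(Z)\,t^{|\eta/\mu|}\,Q_{\eta/\mu}\Big(\frac{1-\tau}{1-t}\,\bb\Big).
\end{equation}
Here $Q_{\la/\eta}(Z)=s_{\la/\eta}(\ba-\bb)+O(\ep)$. The last factor is the sum of $\prod_sb_s^{|\nu^s/\nu^{s-1}|}sk_{\nu^s/\nu^{s-1}}$ over chains from $\mu$ to $\eta$. By Lemma \ref{t:sk} and the subadditivity of the rank, it has order at least $r(\eta/\mu)$. By Lemma \ref{t:corank}, the order of \eqref{e:split} is at least $r_{m|n}(\la/\mu)$.

Now specialize as in the statement. By \eqref{e:hook} this is possible, for example with all $a_i=-1$. By Proposition \ref{t:lead}, the coefficient of $\ep^{r_{m|n}(\la/\mu)}$ in \eqref{e:split} is \eqref{e:multi}. By Proposition \ref{t:low}(i), the series $t^{|\eta/\mu|}L_{\eta/\mu}(n)$ begins exactly in degree $|\eta/\mu|+D(\eta/\mu)$, because each factor $n+d(\al)-1$ is positive. This degree is strictly increasing in $\eta$. Hence the term $\eta=\eta^*$, which is nonzero, begins in a lower degree than all other terms, and \eqref{e:multi} is nonzero.

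Specializing $\ba$ and $\bb$ cannot lower the order, so the order for indeterminate parameters is also $r_{m|n}(\la/\mu)$.
\end{proof}

The hypothesis $n\geq1$ is necessary. Indeed, $Q_{\la/\mu}(\ba)$ is identically zero when $\la/\mu$ has a column longer than $m$, and it has order zero otherwise.

\subsection{The $(q,t)$-Green polynomials}
These polynomials are given by
\[
X^\la_\rho(q,t)=\frac{c'_\la(q,t)}{\prod_i(1-q^{\rho_i})}\,\chi^\rho_{\la/\emptyset},\qquad c'_\la(q,t)=\prod_{s\in\la}(1-q^{a(s)+1}t^{l(s)});
\]
see \cite[VI.8]{Mac} and \cite[\S3.2]{JL}. Let $r(\la)=r(\la/\emptyset)$ be the side of the Durfee square of $\la$.

\begin{cor}
For $1\leq l\leq r(\la)$, the minimum of $\ord X^\la_\rho(q,t)$ over all $\rho\vdash|\la|$ with $l$ parts is $r(\la)-l$.
\end{cor}

\begin{proof}
We have $\ord X^\la_\rho=\ord\chi^\rho_{\la/\emptyset}$. Applying Theorem \ref{t:power} $l$ times and using subadditivity shows that this is at least $r(\la)-l$. For $\mu=\emptyset$ the product in Proposition \ref{t:low}(i) is $\theta(\theta+1)\cdots(\theta+r(\la)-1)$, in which $\theta^l$ occurs. So the coefficient of $n^l$ in \eqref{e:poly} has order exactly $r(\la)$, and some $\rho$ attains the bound.
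\end{proof}

\section{Special cases of Theorems \ref{t:power} and \ref{t:multi}}

\subsection{The one-parameter rule}
The rule of \cite[Corollary 3.4]{JL} expands $\tilde g_kP_\mu$, where $\tilde g_k=g_k((a-1)X)/(a-1)$ and $k\geq1$. At $a=1$ one has $\tilde g_k=\frac{1-t^k}{1-q^k}p_k$.

List $\cA\cup\cB$ in increasing order. A \emph{peak} is an element of $\cB$ immediately followed by an element of $\cA$. The number $\pk(\la/\mu)$ of peaks is the number of local maxima of the sequence of diagonal lengths of $\la/\mu$, with each plateau counted once.

\begin{cor}\label{t:one}
Let $a$ be any complex number or an indeterminate. Every $P_\la$ with $\la\supset\mu$ and $|\la/\mu|=k$ occurs in $\tilde g_kP_\mu$. The order of its coefficient at $q=t$ is
\[
\begin{cases}
r(\la/\mu)-\pk(\la/\mu)&\text{if $a\neq0,1$},\\
r(\la/\mu)-1&\text{if $a=1$},\\
r_{0|1}(\la/\mu)&\text{if $a=0$}.
\end{cases}
\]
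\end{cor}

\begin{proof}
The case $a=1$ is Theorem \ref{t:power}, and the case $a=0$ is Theorem \ref{t:multi} with $(m,n)=(0,1)$.

Let $a\neq0,1$ and $m=n=1$. If $\la^-\subset\eta\subset\la$, then $\la/\eta$ has no $2\times2$ block, and $s_{\la/\eta}(a-1)$ is, up to sign, a product of powers of $a$ and $a-1$ \cite[Lemma 4.1]{JL}. So Theorem \ref{t:multi} applies, and it remains to show that $r_{1|1}=r-\pk$.

The partitions $\eta$ in \eqref{e:min} are those containing $\mu$ with $d-1\leq d_{\eta/\mu}\leq d$, where $d=d_{\la/\mu}$. In the increasing list of $\cA\cup\cB$, the elements of $\cB$ form $\pk$ maximal runs. Along a run of $s$ elements $d$ rises by $s$, so $d_{\eta/\mu}$ rises by at least $s-1$. Hence $r(\eta/\mu)\geq r-\pk$. Deleting the two elements of every peak from $\cB$ and $\cA$ gives the sets of a partition $\eta$ which attains this bound.
\end{proof}

For $a\neq0,1$ the order is zero exactly when $\cB$ and $\cA$ alternate, that is, when $\la/\mu$ has no $2\times2$ block. These are the diagrams in Ram's rule.

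\begin{exmp}
For $(3,3,2)/(1)$ the diagonal lengths are $1,2,1,2,1$. So $r=3$, $\pk=2$, $D=2$ and $\gamma=0$, and one finds $\sigma=1$. The coefficient of $P_{(3,3,2)}$ in $\tilde g_7P_{(1)}$ has a simple zero at $q=t$ for $a\neq0,1$. In $p_7P_{(1)}$ it has a double zero, and the coefficient of $\ep^2$ begins with $t^2$.
\end{exmp}

\subsection{Generalized border strips}
Suppose that $\la/\mu$ has no $2\times2$ block. Then $\cB\cup\cA=\{\be_1<\al_1<\dots<\be_r<\al_r\}$, and the connected components are border strips of sizes $k_i=\al_i-\be_i$. For $i<j$ put
\[
f_{ij}=\frac{t^{\be_j-\al_i}(1-t^{k_i})(1-t^{k_j})}{(1-t^{\be_j-\al_i})(1-t^{\al_j-\be_i})}.
\]
These numbers are positive for $0<t<1$.

\begin{cor}\label{t:graph}
With $k=k_1+\dots+k_r$, we have
\[
\chi_{\la/\mu}=\sigma(\la/\mu)\Big(1-\frac qt\Big)^{r-1}\frac{1-t^k}{\prod_i(1-t^{k_i})}\sum_G\prod_{\{i,j\}\in G}f_{ij}+O(\ep^r),
\]
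summed over the connected simple graphs $G$ on $\{1,\dots,r\}$.
\end{cor}

\begin{proof}
The only admissible matching is $\pi_0$. Let $C=(1/(1-t^{\al_i-\be_j}))_{i,j}$. Then $\sigma L_{\la/\mu}(n)$ is the sum, over all colourings of $\{1,\dots,r\}$ with $n$ colours, of the product of the principal minors of $C$ on the colour classes. By Cauchy's formula, the minor on a set $S$ is
\[
\prod_{i\in S}(1-t^{k_i})^{-1}\prod_{i<j\text{ in }S}(1+f_{ij}).
\]
Expand the products as in the Fortuin-Kasteleyn expansion \cite{FK}. Each graph $G$ then occurs $n^c$ times, where $c$ is its number of components. Take the coefficient of $n$ and apply Theorem \ref{t:power}.
\end{proof}

\begin{rem}\label{r:jack}
Proposition \ref{t:low} works near $t=0$, while Jack polynomials correspond to $t\to1$. In that limit $(1-t)^rL_{\la/\mu}(\theta)$ becomes the sum \eqref{e:L} with each $1-t^s$ replaced by $s$. The coefficient of $\theta^r$ is then a restricted Cauchy determinant, which is nonzero by the theorem of Chen and Yang \cite{CY}. The Jack analogue of \eqref{e:intro2} would require the coefficient of $\theta$ to be nonzero. Corollary \ref{t:graph} shows this for generalized border strips. We expect it for all skew diagrams, but we have not proved it.
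\end{rem}

\begin{thebibliography}{Mac}
\bibitem[CY]{CY} W.~Y.~C. Chen and A.~L.~B. Yang, \emph{Stanley's zrank conjecture on skew partitions}, Trans. Amer. Math. Soc. 360 (2008), 3121--3131; arXiv:math/0509181.
\bibitem[FK]{FK} C.~M. Fortuin and P.~W. Kasteleyn, \emph{On the random-cluster model I}, Physica 57 (1972), 536--564.
\bibitem[GG]{GG} A. Garbali and A. Gunna, \emph{Shuffle algebras, lattice paths and Macdonald functions}, arXiv:2312.06138.
\bibitem[GH]{GH} J. Goldman and J. Haglund, \emph{Generalized rook polynomials}, J. Combin. Theory Ser. A 91 (2000), 509--530.
\bibitem[GV]{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. 58 (1985), 300--321.
\bibitem[JL]{JL} N. Jing and N. Liu, \emph{A multiparametric Murnaghan-Nakayama rule for Macdonald polynomials}, arXiv preprint, October 2023. All references are to this version.
\bibitem[JL2]{JL2} N. Jing and N. Liu, \emph{A skew Murnaghan-Nakayama rule for Hopf dual pairs}, arXiv:2606.15138.
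\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Ne]{Ne} A. Negu\c{t}, \emph{The $m/n$ Pieri rule}, Int. Math. Res. Not. (2016), 219--257; arXiv:1407.5303.
\bibitem[Ram]{Ram} A. Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. 106 (1991), 461--488.
\bibitem[St]{St} R.~P. Stanley, \emph{The rank and minimal border strip decompositions of a skew partition}, J. Combin. Theory Ser. A 100 (2002), 349--375; arXiv:math/0109092.
\bibitem[W]{W} S.~O. Warnaar, \emph{Remarks on the paper ``Skew Pieri rules for Hall-Littlewood functions'' by Konvalinka and Lauve}, J. Algebraic Combin. 38 (2013), 519--526.
\end{thebibliography}
\end{document}
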